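\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title{Optimal Codes for Graph Erasures\\ over Polylogarithmic Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code over graphs stores a symbol on each edge of the complete graph on $n$ nodes, and a failed node loses all of its edges. A code that corrects $\rho$ node failures is optimal if its redundancy is exactly the number of lost edges. When $\rho$ is a constant fraction of $n$, the known optimal codes need an alphabet of size at least $n-1$. We prove that for every fixed $\delta<1$ and all $\rho\le\delta n$, optimal codes exist over an alphabet of size $(\log n)^{O(1)}$. We also prove, for an absolute constant $c>0$, that optimal linear codes exist over every field of size at least $\log n$ when $\rho\le cn$, and over every finite field, including $\F_2$, when $\rho\le cn/(\log\log n)^2$.
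\end{abstract}

\section{Introduction}

In some storage systems the data belongs to the links between units, and the failure of a unit destroys every link that touches it. Yohananov and Yaakobi~\cite{YY17} modeled such systems by \emph{codes over graphs}. A codeword labels the edges of the complete undirected graph on $n$ nodes, self loops included. The failure of $\rho$ nodes erases
\begin{equation}\label{eq:bound}
\binom{n+1}{2}-\binom{n-\rho+1}{2}=\rho n-\binom{\rho}{2}
\end{equation}
edges, so a code that corrects every such failure has at least this redundancy. It is \emph{optimal} if equality holds. Optimal codes are the MDS codes of this model, and the central question of~\cite{YY17} is how small their alphabet can be.

That paper gives optimal binary codes for $\rho=2$ and prime $n$, and optimal codes for $\rho=3$ over fields of size $q\ge n+1$. Its journal version~\cite{YY19} uses product codes to reach every $\rho$ with $q\ge n-1$. Over small fields, the known codes for larger $\rho$ have excess redundancy. Rank-metric array codes~\cite{Roth,Schmidt} exceed~\eqref{eq:bound} by at least $\binom\rho2$. For $\rho=3$ the binary codes of~\cite{YEY} exceed it by one bit. Zabokritskiy~\cite{Z} recently extended these to infinitely many lengths and found optimal ones for $n=6,8,10,12$, leaving an infinite optimal family open. For $\rho=\delta n$, Kopparty, Potukuchi, and Sha~\cite{KPS} showed that random binary codes come within $O(n)$ of the bound. Explicit codes of lower rate appear in~\cite{KPS,CCS}. To our knowledge, no optimal code over an alphabet of size $o(n)$ was known for any fixed $0<\delta<1$.

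In this paper we show that, unlike classical MDS codes, optimal codes over graphs of constant rate do not need an alphabet of linear size. There are absolute constants $C,c>0$ for which the following hold.
\begin{itemize}
\item For all $1\le\rho<n$ and $b\ge C\log\frac{n\log n}{n-\rho}$ there is an optimal code with $b$ bits per edge (Theorem~\ref{th:alphabet}). Thus, for $\rho\le\delta n$ with any fixed $\delta<1$, the number of bits per edge drops from about $\log n$ to $O(\log\log n)$.
\item Optimal linear codes exist over every $\F_q$ with $q\ge\log n$ if $\rho\le cn$, and over every $\F_q$ if $\rho\le cn/(\log\log n)^2$ (Theorem~\ref{th:field}).
\end{itemize}
Some dependence on $n-\rho$ is unavoidable: for $\rho=n-2$, an optimal linear code exists only if $q^2+q+1\ge n$~\cite{YY17}. Our results are existence theorems, and we have not optimized the constants. The codes in the first one are $\F_2$-linear but need not be $\F_{2^b}$-linear. We do not settle whether a constant alphabet suffices for $\rho=\delta n$.

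The difficulty is that optimality requires $\binom n\rho$ square matrices to be invertible at once. A random choice achieves this over a huge extension field, but such a field acts only on many identical copies of the problem. We get by with two copies. We climb to a huge field by quadratic extensions, and use an algebraic curve to keep the problem small at each level. Each extension leaves a remainder. The two copies supply auxiliary rows for it, and with these rows the remainder is removed by playing extensions of degrees $2$ and $3$ against each other.

Several ingredients are borrowed. Optimal codes are treated as common complements in~\cite{GR}. Stable isomorphism, linearization by extra variables, and the use of extensions of coprime degrees are standard in algebraic $K$-theory. Choosing divisors by counting against the class number is familiar from algebraic-geometry codes, see e.g.~\cite{Xing}. Our curves are fibre products of Artin--Schreier curves in the manner of~\cite{GV}.

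Section~\ref{sec:defs} restates the problem in terms of subspaces. Section~\ref{sec:aux} solves it when auxiliary rows are available, and Section~\ref{sec:curve} obtains these rows from two copies. Sections~\ref{sec:alphabet} and~\ref{sec:field} prove the two main theorems.

\section{Definitions and Preliminaries}\label{sec:defs}

We write $[n]=\{0,\ldots,n-1\}$. Logarithms are binary unless a base is shown, implied constants are absolute, and vector spaces have finite dimension. The direct sum of $m$ copies of $X$ is $X^m$.

\begin{definition}
A \emph{code over graphs} of length $n$ over $\Sigma$ is a set of labelings by $\Sigma$ of the $\binom{n+1}2$ edges of the complete graph with self loops. It is \emph{$\rho$-node-erasure-correcting} if any two codewords differ on the subgraph induced by every set of $n-\rho$ nodes. It is \emph{optimal} if, in addition, it has $|\Sigma|^{\binom{n-\rho+1}2}$ codewords.
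\end{definition}

\begin{definition}
A \emph{family} $X=(X_s)$ is a collection of subspaces of equal dimension in one vector space, indexed by a finite set of erasure patterns $s$. An object is \emph{fixed} if it does not depend on $s$. The family is \emph{solvable} if its members have a common complement. Equivalently, some fixed linear map sends every $X_s$ bijectively onto the same space. It is \emph{$(q,\lambda)$-bounded} if it has at most $q^\lambda/4$ distinct members.
\end{definition}

Operations on families, and statements about them, are understood for each $s$ separately.

\begin{claim}\label{cl:basic}
Let $X$ be a family over a field $F$.
\begin{enumerate}[(a)]
\item If $\varphi$ is a fixed linear map and both $\varphi(X)$ and $X\cap\ker\varphi$ are solvable families, then $X$ is solvable.
\item $X$ is solvable if and only if the family of annihilators $X^\perp$ is.
\item If $X$ is solvable and $I\subseteq X$ is a fixed subspace, then $X/I$ is solvable.
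\item If $X$ is solvable over $F$, it is solvable over every subfield. If $[K:F]=m$, a fixed $F$-linear isomorphism identifies $X\otimes K$ with $X^m$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
In (a), if $f_1$ and $f_2$ solve the two families, then $(f_1\varphi,f_2)$ solves $X$. In (b), take the annihilator of a common complement. In (c), if $f$ solves $X$, divide its target by $f(I)$. Part (d) is immediate.
\end{IEEEproof}

In particular, fixed subspaces and direct sums of solvable families are solvable. We often use (a) and (d) without comment.

\begin{lemma}\label{lem:random}
Consider at most $q^\lambda/4$ subspaces $U$ of a space over $\F_{q^d}$. Let $b\ge a\ge0$ and $j\ge1$ be integers with $dj(b-a+j)>\lambda$. If every $U$ has dimension at most $a$, then some subspace of codimension at most $b$ meets every $U$ in dimension less than $j$. If every $U$ has codimension at most $a$, then there is a subspace of dimension at most $b$ whose sum with every $U$ has codimension less than $j$.
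\end{lemma}
\begin{IEEEproof}
Each $U$ has fewer than $4q^{dj(a-j)}$ subspaces of dimension $j$. Each of them lies in the kernel of a random linear map to $\F_{q^d}^b$ with probability $q^{-djb}$. The union bound gives the first statement, and the second is its dual.
\end{IEEEproof}

\begin{definition}
A \emph{pair} $(V,H)$ is a space $V$ with a family $H$ in it. A \emph{window} in the pair consists of fixed subspaces $N\subseteq D\subseteq V$ with $N\cap H=0$ and $D+H=V$. The \emph{pair of the window} is $D/N$ with the image of $H\cap D$.
\end{definition}

\begin{lemma}\label{lem:window}
Let $H$ be a $(q,\lambda)$-bounded family in a space $V$ over $\F_{q^d}$. Then $(V,H)$ has a window with $\dim D/N\le2\lfloor\lambda/d\rfloor$. Moreover, $H^m$ is solvable whenever $dm>\lambda$.
\end{lemma}
\begin{IEEEproof}
Lemma~\ref{lem:random} with $j=1$ gives $N$ with $N\cap H=0$ such that the image of $H$ in $V/N$ has codimension at most $\lfloor\lambda/d\rfloor$. Its second statement, applied in $V/N$, gives $D$. If $dm>\lambda$, the same argument over $\F_{q^{dm}}$ gives $N=D$, which is a common complement.
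\end{IEEEproof}

Let $R^+(V)\subseteq V\otimes V$ be spanned by the tensors $x\otimes y-y\otimes x$, and let $R^-(V)$ be spanned by the tensors $x\otimes x$. The quotients $Q^\pm(V)=(V\otimes V)/R^\pm(V)$ are the symmetric and the exterior square of $V$. We need both signs, and omit the sign when a statement holds for either. Denote the quotient map by $\mu$, and put
\[
A\cdot B=\mu(A\otimes B)=B\cdot A,\qquad E(V,H)=H\cdot V .
\]
Note that $V\cdot A$ is the kernel of $Q(V)\to Q(V/A)$. The following facts are read off from the monomial basis of $Q(V)$, after choosing a basis of $V$ adapted to the one or two subspaces involved. They hold in every characteristic.

\begin{claim}\label{cl:square}
Let $H,Z,D,N$ be subspaces of $V$.
\begin{enumerate}[(a)]
\item The kernel of $\mu$ on $H\otimes Z$ is $R(H\cap Z)$.
\item If $D+H=V$, then $E(V,H)+Q(D)=Q(V)$, $E(V,H)\cap(V\cdot D)=H\cdot D$, and $E(V,H)\cap Q(D)=E(D,H\cap D)$.
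\item Let $N\cap H=0$, and let $H'$ be the image of $H$ in $V/N$. Then $E(V,H)$ maps onto $E(V/N,H')$ with kernel $H\cdot N$. The natural map $V\cdot N\to(V/N)\otimes N$ sends $H\cdot N$ bijectively onto $H'\otimes N$.
\item The dual of $R^\pm(V)$ is $Q^\mp(V^*)$, and the annihilator of $R^\pm(H)$ is $E^\mp(V^*,H^\perp)$.
\end{enumerate}
\end{claim}

Let $\cH_\rho$ be the family of coordinate subspaces $\F_q^T\subseteq\F_q^n$ with $|T|=\rho$. Identify the edge $\{i,j\}$ with the monomial $e_ie_j\in Q^+(\F_q^n)$. Then $E^+(\F_q^n,\F_q^T)$ consists of the graphs supported on the edges erased by $T$. Hence \emph{an optimal $\F_q$-linear $\rho$-node-erasure-correcting code over $\F_q^b$ is the same as a common complement of $E^+(\F_q^n,\cH_\rho)^b$.}

\begin{example}\label{ex:mds}
If $N$ is a common complement of $H$, then $Q(N)$ is a common complement of $E(V,H)$. A common complement of $\cH_\rho$ is an $[n,n-\rho]$ MDS code, so this recovers the product construction of~\cite{YY19}.
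\end{example}

\section{Codes with Auxiliary Rows}\label{sec:aux}

Throughout this section $(V,H)$ is a pair over $F=\F_q$, and $\lambda\ge2$ is an integer such that $\dim V\le\lambda$ and $H$ is $(q,\lambda)$-bounded. We write $K_d=\F_{q^d}$. We will show that $E(V,H)\oplus H^m$ is solvable for some $m=O(\lambda\log^6\lambda)$. The $m$ copies of $H$ are the auxiliary rows. They allow a fixed parity-check matrix to imitate one that depends on the erasure pattern.

\begin{definition}
A \emph{query} of weight $m$ is the projection $P_s$ of $V^m$ onto $H_s^m$ along some common complement. An \emph{adaptive map} is a composition of fixed $F$-linear maps and maps $P_s\oplus\mathrm{id}$, where $P_s$ is a query. Its \emph{cost} is the total weight of its queries. Families $X$ and $Y$ are \emph{equivalent at cost $c$}, written $X\simeq Y$, if for some $a,b$ two adaptive maps of cost at most $c$ restrict to mutually inverse bijections between $X_s\oplus F^a$ and $Y_s\oplus F^b$, for all $s$.
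\end{definition}

Costs add under sums, direct sums, and compositions of maps. They also add under direct sums and chains of equivalences.

\begin{lemma}\label{lem:simulate}
If $X\simeq0$ at cost $c$, then $X\oplus H^m$ is solvable for every $m>c+\lambda$.
\end{lemma}
\begin{IEEEproof}
Let the adaptive map $f_s$ send $X_s\oplus F^a$ bijectively onto $F^b$. Let its queries have weights $m_1,\ldots,m_r$ and complements $W_1,\ldots,W_r$. Given an input $x$ and vectors $y_i\in V^{m_i}$, evaluate $f$ with $y_i$ in place of the output of the $i$th query. The inputs $u_i$ of the queries and the final output $z$ are then fixed linear functions of $(x,y_1,\ldots,y_r)$. Consider the fixed map
\[
(x,y_1,\ldots,y_r)\longmapsto\big(z,\ (y_1-u_1)\bmod W_1,\ \ldots,\ (y_r-u_r)\bmod W_r\big).
\]
Suppose that it vanishes at a point with $x\in X_s\oplus F^a$ and $y_i\in H_s^{m_i}$. Then each $y_i$ is the true answer to its query, so $f_s(x)=z=0$. Thus $x=0$, and then $y_1=\cdots=y_r=0$. The dimensions agree, so $X\oplus F^a\oplus H^{\sum m_i}$ is solvable. Remove $F^a$ by Claim~\ref{cl:basic}(c), and add the remaining copies of $H$ by Lemma~\ref{lem:window}.
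\end{IEEEproof}

A \emph{derived pair of degree $d$} is the pair of a $K_d$-linear window in $(V\otimes K_d,H\otimes K_d)$. Its tensor products and squares are taken over $K_d$, and its \emph{size} is the $F$-dimension of its space. Derived pairs are $(q,\lambda)$-bounded. Passing to the pair of a window, or extending scalars, turns a derived pair into a derived pair.

\begin{lemma}\label{lem:project}
Let $N\subseteq D$ be a window in a derived pair $(W,U)$ of degree $d$, and let $M$ be a $K_d$-space. There is an adaptive projection $P$ of $W\otimes M$ onto $U\otimes M$ with
\[
P(N\otimes M)=0,\qquad(1-P)(W\otimes M)\subseteq D\otimes M .
\]
Also, $U\otimes M\simeq0$. Both costs are $O(\dim_FM+\lambda)$.
\end{lemma}
\begin{IEEEproof}
First let $M=K_d^t$ with $dt>\lambda$. Lemma~\ref{lem:window}, applied to the pair of the window, gives a common complement $L$ of $U^t$ with $N^t\subseteq L\subseteq D^t$. Write $W=D_0/N_0$. The preimage of $L$ in $D_0^t$ is a common complement of $H^{dt}$ in $V^{dt}$. The corresponding query preserves $D_0^t$ and kills $N_0^t$, and it induces the projection $P$ onto $U^t$ along $L$. The fixed bijection $U^t\to W^t/L$ is inverted by a fixed lift followed by $P$, so $U^t\simeq0$.

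For a smaller $M\ne0$, let $t=\lfloor\lambda/d\rfloor+1$, so that $dt\le\lambda+\dim_FM$. Pad the input with zeros, apply the above projection, and truncate. Finally, $U\otimes M\simeq(U\otimes M)\oplus U^t\simeq0$.
\end{IEEEproof}

For a fixed subspace $M\subseteq W$, a \emph{section} of $U\cdot M$ is an adaptive map $\tau$ such that $\tau(z)\in U\otimes M$ and $\mu\tau(z)=z$ for all $z\in U\cdot M$.

\begin{lemma}\label{lem:shrink}
Let $(W,U)$ be a derived pair of size $O(\lambda)$, and let $D$ be a fixed subspace with $D+U=W$. Then $E(W,U)\simeq U\cdot D\simeq E(D,U\cap D)$ at cost $O(\lambda)$. A section of the last family gives sections of the other two at an additional cost $O(\lambda)$.
\end{lemma}
\begin{IEEEproof}
Let $M$ be $W$ or $D$. Choose a fixed linear map $y:W\cdot M\to W\otimes M$ that vanishes on $D\cdot M$ and satisfies $\mu y(z)\equiv z\pmod{D\cdot M}$. Put $\theta=Py$, where $P$ is given by Lemma~\ref{lem:project} for the window $0\subseteq D$. Then $\theta$ has the same two properties and takes values in $U\otimes M$. So
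\[
z\longmapsto\big(z-\mu\theta(z),\ z\bmod D\cdot M\big)
\]
maps $U\cdot M$ bijectively onto $\big((U\cdot M)\cap(D\cdot M)\big)\oplus(W\cdot M)/(D\cdot M)$, with inverse $(z',z'')\mapsto z'+\mu\theta(z'')$. The second summand is fixed. By Claim~\ref{cl:square}(b), the first is $U\cdot D$ if $M=W$, and $E(D,U\cap D)$ if $M=D$. If $\tau$ is a section of the first summand, then $\theta+\tau(1-\mu\theta)$ is a section of $U\cdot M$.
\end{IEEEproof}

\begin{lemma}\label{lem:invariance}
Let $(W,U)$ be a derived pair of size $O(\lambda)$. The following hold at cost $O(\lambda\log\lambda)$.
\begin{enumerate}[(a)]
\item $E(W,U)$ has a section.
\item $E(W,U)\oplus R(U)\simeq0$.
\item $E(W,U)\simeq E(W',U')$ for the pair $(W',U')$ of any window in $(W,U)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) We use two reductions. First, a section $\tau'$ for the pair $(W',U')$ of a window $N\subseteq D$ gives a section for $(W,U)$ at an additional cost $O(\lambda)$. By Lemma~\ref{lem:shrink} we may assume $D=W$. Given $z\in E(W,U)$, apply $\tau'$ to its image in $Q(W')$. Lift both factors of the result by a fixed linear map $W'\to W$, obtaining an element of $(U+N)\otimes W$. The projection of Lemma~\ref{lem:project} turns it into $a\in U\otimes W$ with $z-\mu(a)\in U\cdot N$. Map this difference to $U'\otimes N$ by Claim~\ref{cl:square}(c), lift it, and project again. This gives $a'\in U\otimes N$ with $z=\mu(a+a')$.

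Second, if the pair has degree $d$, a section for its extension to $K_{2d}$ gives a section for the pair itself at the same cost. Just compose with a $K_d$-linear retraction $K_{2d}\to K_d$.

Now alternately pass to a window of size at most $2\lambda$, using Lemma~\ref{lem:window}, and double the degree. After $O(\log\lambda)$ rounds the degree exceeds $\lambda$ and the window has dimension zero.

(b) If $\tau$ is a section, then $a\mapsto(\mu a,\ a-\tau\mu a)$ maps $U\otimes W$ bijectively onto $E(W,U)\oplus R(U)$, with inverse $(z,\xi)\mapsto\tau z+\xi$. By Lemma~\ref{lem:project}, $U\otimes W\simeq0$.

(c) Again assume $D=W$. The quotient map sends $R(U)$ bijectively onto $R(U')$. To invert it, lift both factors and apply the projection of Lemma~\ref{lem:project} to each factor in turn. So $R(U)\simeq R(U')$, and (b) gives
\[
E(W,U)\simeq E(W,U)\oplus R(U')\oplus E(W',U')\simeq E(W,U)\oplus R(U)\oplus E(W',U')\simeq E(W',U').
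\]
\end{IEEEproof}

To compare windows over different fields, we place them around a common subspace. Put $r_d=2\lfloor\sqrt{\lambda/d}\rfloor$. A \emph{center of degree $d$} is a fixed $K_d$-subspace $C\subseteq V\otimes K_d$ with $\dim(C\cap H)\le r_d$ and $\codim(C+H)\le r_d$. Here and below, extension of scalars is left implicit. A center of degree $d>\lambda$ is a common complement.

\begin{claim}\label{cl:center}
A center of degree $1$ exists. If $C$ is a center of degree $d$ and $d\mid d'$, then there is a center $C'$ of degree $d'$ with $\dim(C+C')/(C\cap C')\le3r_d$.
\end{claim}
\begin{IEEEproof}
Work over $K_{d'}$, and put $r=r_d$, $r'=r_{d'}/2$, and $k=\codim H$. We use Lemma~\ref{lem:random} twice, with $b=a$ and $j=r'+1$. First, applied inside $C$, it gives $C_0\subseteq C$ with $\dim C/C_0\le r$ and $\dim(C_0\cap H)\le r'$. Let $a=\max_s\codim(C_0+H_s)$. Then $a\le2r$ and $a\le k-\dim C_0+r'$. Second, it gives $C'\supseteq C_0$ with $\dim C'/C_0\le a$ and $\codim(C'+H)\le r'$. Hence
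\[
\dim(C'\cap H)=\dim C'-k+\codim(C'+H)\le2r',
\]
and $\dim(C+C')/C_0\le3r$. For the first statement, use the same argument with $d'=1$, $C=0$, and $r=\dim V$.
\end{IEEEproof}

\begin{theorem}\label{th:aux}
For every derived pair $(W,U)$ of degree $1$ or $2$, we have $E(W,U)\simeq0$ at cost $O(\lambda\log^6\lambda)$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:invariance}(c), $E(W,U)$ is equivalent to $E(V,H)$ or to $E(V,H)^2$, so it suffices to treat $(V,H)$. In the free abelian group on the derived pairs of size $O(\lambda)$, consider three kinds of \emph{moves}:
\begin{itemize}
\item $[\cP]\equiv[\cP']$, where $\cP'$ is the pair of a window in $\cP$;
\item $t[\cP]\equiv[\cP\otimes K_{dt}]$, where $\cP$ has degree $d$ and $t\in\{2,3\}$;
\item $[\cP]\equiv0$, where $\cP$ has dimension zero.
\end{itemize}
Extend $E$ to sums of pairs by taking direct sums. By Lemma~\ref{lem:invariance}(c) and Claim~\ref{cl:basic}(d), the two sides of a move give families that are equivalent at cost $O(\lambda\log\lambda)$.

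Suppose that $[(V,H)]=\sum_{i=1}^m(\alpha_i-\beta_i)$, where $\alpha_i$ and $\beta_i$ are the two sides of a move, in either order. Then
\[
E(V,H)\oplus E\Big(\sum\beta_i\Big)=E\Big(\sum\alpha_i\Big)\simeq E\Big(\sum\beta_i\Big).
\]
By Lemma~\ref{lem:invariance}(b), each of the at most $3m$ summands of $E(\sum\beta_i)$ is cancelled by adding the corresponding family $R$ to both sides. So $E(V,H)\simeq0$ at cost $O(m\lambda\log\lambda)$. It remains to derive $[(V,H)]\equiv0$ in $O(\log^5\lambda)$ moves.

\emph{Arithmetic around one center.} Let $C$ be a center of degree $d\le\lambda$, and put $\Lambda=7^8\lambda/d$. For each positive integer $e\le10\sqrt\Lambda$, Lemma~\ref{lem:random} with $j=1$ gives a window $N\subseteq C\subseteq D$ over $K_{de}$ with $\dim D/N\le2(r_d+\lambda/(de))$. Its size is at most $2der_d+2\lambda=O(\lambda)$. Choose one such window, and let $x(C,e)$ be the class of its pair.

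Two windows $N\subseteq D$ and $N'\subseteq D'$ over the same field are both windows in the pair of $N\cap N'\subseteq D+D'$. If they surround $C$ and $C'$, respectively, then
\begin{equation}\label{eq:joint}
\dim\frac{D+D'}{N\cap N'}\le\dim\frac DN+\dim\frac{D'}{N'}+\dim\frac{C+C'}{C\cap C'} .
\end{equation}
Taking $C'=C$, we obtain $t\,x(C,e)\equiv x(C,te)$ in three moves, for $t\in\{2,3\}$ and $te\le10\sqrt\Lambda$.

For an integer $y\ge0$ with binary digits $y^{(i)}$ and with $ey\le10\sqrt\Lambda$, put
\[
\langle y\rangle_{C,e}=\sum_iy^{(i)}\,x(C,2^ie).
\]
Whenever the symbols are defined, binary addition with carries gives $\langle y\rangle_{C,e}+\langle y'\rangle_{C,e}\equiv\langle y+y'\rangle_{C,e}$ in $O(\log\lambda)$ moves. Hence $\langle y\rangle_{C,te}\equiv t\langle y\rangle_{C,e}\equiv\langle ty\rangle_{C,e}$ in $O(\log\lambda)$ moves. If $w$ is a power of $2$ or of $3$ and $w,wy\le10\sqrt\Lambda$, iteration gives
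\begin{equation}\label{eq:convert}
\langle y\rangle_{C,w}\equiv\langle wy\rangle_{C,1}\qquad\text{in $O(\log^2\lambda)$ moves.}
\end{equation}

\emph{The recursion.} We show that $\langle y\rangle_{C,1}\equiv0$ for all $0\le y\le\sqrt\Lambda$. Choose a power $w_1$ of $2$ and a power $w_2$ of $3$ in $[\Lambda^{1/4},3\Lambda^{1/4}]$. Write $y=w_1y_1-w_2y_2$ with $0\le y_2<w_1$. Then $0\le y_i\le4\Lambda^{1/4}$ and $w_iy_i\le10\sqrt\Lambda$ for $i=1,2$. By~\eqref{eq:convert},
\[
\langle y\rangle_{C,1}\equiv\langle y_1\rangle_{C,w_1}-\langle y_2\rangle_{C,w_2}.
\]
Let $C_i$ be a center of degree $dw_i$ given by Claim~\ref{cl:center}. The terms of $\langle y_i\rangle_{C,w_i}$ have degree at most $10d\sqrt\Lambda$, and $10d\sqrt\Lambda\cdot3r_d=O(\lambda)$. So by~\eqref{eq:joint}, two moves replace any such term by the pair of any window of size $O(\lambda)$ around $C_i$ over the same field.

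If $dw_i>\lambda$, use the window $C_i\subseteq C_i$ to get $\langle y_i\rangle_{C,w_i}\equiv0$. Otherwise we get $\langle y_i\rangle_{C,w_i}\equiv\langle y_i\rangle_{C_i,1}$. Since $\Lambda\ge7^8$, we have $y_i\le4\Lambda^{1/4}\le\sqrt{\Lambda/w_i}$. We may therefore recurse with $C_i$, whose parameter is $\Lambda/w_i\le\Lambda^{3/4}$.

The recursion tree is binary and has depth at most $\log_{4/3}\log\lambda+O(1)$. It has $O(\log^3\lambda)$ nodes, each using $O(\log^2\lambda)$ moves. Finally, $[(V,H)]\equiv x(C,1)=\langle1\rangle_{C,1}$ for a center $C$ of degree $1$.
\end{IEEEproof}

\section{Codes with Two or Three Symbols per Edge}\label{sec:curve}

A code over graphs does not come with auxiliary rows, since every row of the adjacency matrix can itself be erased. In this section we extract them from $\nu\in\{2,3\}$ copies of the problem.

Fix a smooth projective geometrically irreducible curve of genus $g$ over $\F_q$, with distinct rational points $P_0,\ldots,P_{n-1},P_\infty$. The erasure patterns are indexed by the sets $S\subseteq[n]$ of $k$ surviving nodes, and $S$ also denotes the divisor $\sum_{i\in S}P_i$. Let $\eta$ be the least power of two with $\eta\ge8g+64$, and put
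\[
J=\log\eta+1,\qquad F_j=\F_{q^{2^j}},\qquad u_j=\lfloor\eta/2^j\rfloor\qquad(0\le j\le J).
\]
Thus $u_{J-1}=1$ and $u_J=0$. For a divisor $G$ defined over $F_j$, let $L_j(G)$ be its Riemann--Roch space over $F_j$ and $\ell(G)$ its dimension. We identify finite sets of geometric points with reduced divisors.

Besides the Riemann--Roch theorem, we use two consequences of the Hasse--Weil theorem~\cite[Ch.~5]{Sti}. The class number is at most $(\sqrt q+1)^{2g}\le q^{3g}$. The number of places of degree $\delta$ is at least $\big(q^\delta-(2+7g)q^{\delta/2}\big)/\delta$.

A place over $\F_q$ whose degree is divisible by $2^j$ splits into $2^j$ conjugate places over $F_j$. We call each of them a \emph{block of level $j$}. For an object defined over $F_j$, a bar denotes its conjugate over $F_{j-1}$.

\begin{lemma}\label{lem:blocks}
There are blocks $A_j,B_j,\Gamma_j$ of level $j$, for $1\le j\le J$, of degrees $u_{j-1}+u_j$, $2u_j$, and $u_{j-1}+5u_j$, respectively, with the convention that $B_J$ is empty. They lie over distinct places of the curve over $\F_q$ and have the following property. Put $G_0=(k+g-1+\eta)P_\infty$ and $G_j=G_{j-1}-A_j+B_j$. Then for every $S$ the divisor $G_j-S$ is nonspecial of degree $g-1+u_j$, and for $j\ge1$,
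\begin{equation}\label{eq:vanish}
\ell(G_{j-1}-A_j-S)=0,\qquad\ell(G_{j-1}+B_j+\bar B_j-\Gamma_j-S)=0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Suppose that $G$ ranges over at most $q^{3g}$ divisor classes over $F_j$, each with $\deg G\le4\eta$ and $\ell(G)=r\ge1$. Suppose also that $\delta=2^j(r+u_j)$ lies in $[2\eta,7\eta]$. We claim that some block $\Delta$ of level $j$ and degree $r+u_j$, over a place not used before, has $\ell(G-\Delta)=0$ for all these $G$.

Each class contains at most $2q^{2^j(r-1)}\le2q^{\delta-\eta}$ effective divisors over $F_j$, and each of these contains at most $4\eta$ blocks. So at most $8\eta q^{\delta+3g-\eta}+3J$ places of degree $\delta$ are excluded. As $\eta\ge8g+64$, this is less than $q^\delta/(2\delta)$, which is a lower bound on the number of such places. This proves the claim.

The divisors $G_0-S$ are nonspecial because their degree is at least $2g-1$. Given $G_{j-1}$, apply the claim three times, noting that $S$ ranges over at most $q^{3g}$ classes. The classes $G_{j-1}-S$ have $r=u_{j-1}$ and give $A_j$. For a canonical divisor $\Omega$, the classes $\Omega-(G_{j-1}-A_j-S)$ then have $r=u_j$ by Riemann--Roch. They give $B_j$ such that $G_j-S$ is nonspecial; for $j=J$ no block is needed. The classes $G_{j-1}+B_j+\bar B_j-S$ have $r=u_{j-1}+4u_j$ and give $\Gamma_j$.
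\end{IEEEproof}

Let $\cY_j$ be the union of all conjugates over $F_j$ of the blocks $B_i$ with $i>j$. Define $\cZ_j$ in the same way from the blocks $A_i$ and $\Gamma_i$ with $i>j$. Then $|\cY_j|+|\cZ_j|\le12J\eta/2^j$.

For a set $\Delta$ of points that is defined over $F_j$, let $F_j[\Delta]$ be the space of maps $\Delta\to\overline{\F}_q$ that commute with $\mathrm{Gal}(\overline{\F}_q/F_j)$. It has dimension $|\Delta|$ over $F_j$, and $F_j[\Delta]\otimes F_{j+1}=F_{j+1}[\Delta]$. The \emph{coordinate} of a function $f$ at $P\in\cZ_0$ is $f(P)$. Its coordinate at $P\in\cY_0$ is $(t_Pf)(P)$, where $t_P$ is a fixed local parameter, defined over $\F_q$, at the place containing $P$. Put
\[
Y_j=F_j[\cY_j],\qquad Z_j=F_j[\cZ_j],\qquad H_j=L_j(G_j+\cY_j-S),\qquad\lambda_j=14J\eta/2^j .
\]

\begin{claim}\label{cl:coordinates}
We have $H_J=0$. For $j<J$, the coordinates map $H_j$ onto $Y_j$ and embed $H_j$ in $Y_j\oplus Z_j$. The embedded family, which we also call $H_j$, is $(|F_j|,\lambda_j)$-bounded.
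\end{claim}
\begin{IEEEproof}
As $G_j-S$ is nonspecial, $H_j\to Y_j$ is onto with kernel $L_j(G_j-S)$. This kernel is zero for $j=J$, and it embeds in $Z_j$ for $j<J$ by~\eqref{eq:vanish}. If $S=S'+\operatorname{div}f$ with $f$ defined over $\F_q$, then the space for $S$ is $f$ times the space for $S'$. Fix one $S'$ in each class that occurs. The embedded space is then determined by the class of $S$ and by the values of $f$ on $\cY_0\cup\cZ_0$. There are at most $q^{3g+12J\eta}\le q^{14J\eta}/4$ possibilities.
\end{IEEEproof}

In the next theorem the maps $\varphi_t$ are arbitrary, and no union bound is taken over them.

\begin{theorem}\label{th:chain}
There are integers $w_0,\ldots,w_J$, with $w_0=O(\eta\log^8\eta)$, such that the following holds for every $j$ and $\nu\in\{2,3\}$. Let $M=F_j^{w_j}$, and for $1\le t\le\nu$ let $\varphi_t:H_j\to M$ be a linear map that may depend on $S$. Let $H^{(t)}\subseteq Y_j\oplus Z_j\oplus M$ be the graph of $\varphi_t$. Then
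\[
X=\bigoplus_{t=1}^\nu H^{(t)}\cdot(Z_j\oplus M)
\]
is solvable over $F_j$.
\end{theorem}
\begin{IEEEproof}
Let $m_j=\lceil c_0\lambda_j\log^6\lambda_j\rceil$ for a large absolute constant $c_0$. Put $w_J=1$ and
\[
w_j=2(w_{j+1}-|\Gamma_{j+1}|)+2m_j .
\]
Then $w_j\ge|\Gamma_j|$ for $j\ge1$, and $w_0\le2^J+\sum_{j<J}2^{j+1}m_j=O(\eta\log^8\eta)$. We use downward induction on $j$. For $j=J$ the family is zero.

Let $j<J$. Write $F,Y,Z,H,m$ for $F_j,Y_j,Z_j,H_j,m_j$, and $K,A,B,\Gamma$ for $F_{j+1},A_{j+1},B_{j+1},\Gamma_{j+1}$. Let $V=Y\oplus Z$ and $H_K=H\otimes K=L_{j+1}(G_j+\cY_j-S)$. The copies will be treated differently on a single block: put $\Gamma^{(1)}=\Gamma$ and $\Gamma^{(t)}=\bar\Gamma$ for $t\ge2$. Define
\[
Y'=K[\cY_j\setminus B],\qquad Z^{(t)}=K[A\cup\Gamma^{(t)}\cup\cZ_{j+1}],\qquad W^{(t)}=Y'\oplus Z^{(t)} .
\]
The set $\cZ_j$ is the disjoint union of $A\cup\Gamma^{(t)}\cup\cZ_{j+1}$ and its conjugate. So restriction is an $F$-linear bijection $Z\to Z^{(t)}$. Since $\bar B\subseteq\cY_j\setminus B$, the restriction $V\to W^{(t)}$ is injective. As $G_{j+1}-S$ is nonspecial,
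\begin{equation}\label{eq:onto}
H_K\to Y'\oplus K[A]\ \text{ is onto, with kernel }L_{j+1}(G_{j+1}-S).
\end{equation}
Together with Claim~\ref{cl:coordinates} for $j+1$, this shows that
\begin{equation}\label{eq:into}
H_K\to Y'\oplus K[A]\oplus Z_{j+1}\ \text{ is injective.}
\end{equation}
Let $U^{(t)}$ be the image of $H_K$ in $W^{(t)}$. By~\eqref{eq:into}, $(W^{(t)},U^{(t)})$ is a derived pair of $(V,H)$ of degree $2$.

Split $M=M'\oplus M''$, and give the two summands structures of $K$-spaces of dimensions $w_{j+1}-|\Gamma|$ and $m$. Restriction induces an $F$-linear map
\begin{equation}\label{eq:toK}
Q_F(V\oplus M)\longrightarrow Q_K(W^{(t)}\oplus M'\oplus M''),
\end{equation}
where the subscript shows the field over which the square is taken. We extend $\varphi_t$ to $H_K$ by $K$-linearity, and identify $H\otimes_F(Z\oplus M)$ with $H_K\otimes_K(Z^{(t)}\oplus M)$.

\emph{Step 1: the quotient over $K$.} Let $\Phi_t$ be~\eqref{eq:toK} followed by the projection to $Q_K(W^{(t)}\oplus M')$. It maps the $t$th summand of $X$ onto $\widetilde H\cdot(Z^{(t)}\oplus M')$, where $\widetilde H$ is the image of $H_K$ in $W^{(t)}\oplus M'$. We show that the direct sum of these images is solvable. Regroup $W^{(t)}\oplus M'=Y''\oplus Z''$, where
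\[
Y''=Y'\oplus K[A],\qquad Z''=Z_{j+1}\oplus K[\Gamma^{(t)}]\oplus M' .
\]
By~\eqref{eq:onto}, projection to $Q_K(Y'')$ sends the image onto the fixed space $Y''\cdot K[A]$. By Claim~\ref{cl:square}(b), the kernel is $\widetilde H\cdot Z''$.

Next write $Y''=Y_{j+1}\oplus K[\Delta]$, where $\Delta=A\cup\bar B\cup\bar\cY_{j+1}$. By~\eqref{eq:onto} again, the component in $K[\Delta]\otimes Z''$ maps $\widetilde H\cdot Z''$ onto this whole fixed space. The elements of $H_K$ with zero coordinates on $\Delta$ form $H_{j+1}$. So the kernel is $H_{j+1}\cdot Z''$, where $H_{j+1}$ is embedded as the graph of a linear map to $K[\Gamma^{(t)}]\oplus M'$. The latter space has dimension $w_{j+1}$, and the induction hypothesis solves the direct sum of these kernels.

\emph{Step 2: the kernel splits.} It remains to solve $\bigoplus_tX^{(t)}$, where $X^{(t)}$ is the kernel of $\Phi_t$ on the $t$th summand of $X$. Let $H^\circ$ be the kernel of $H_K\to Y'$, and let $p:H^\circ\to Z^{(t)}\oplus M'$ and $p_0:H^\circ\to Z^{(t)}$ be the natural maps. By~\eqref{eq:into}, $p_0$ is injective. By Claim~\ref{cl:square}(a), $X^{(t)}$ consists of the elements
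\begin{equation}\label{eq:kernel}
\mu(a+a''),\qquad a=(1\otimes p)\xi,\quad\xi\in R_K(H^\circ),\quad a''\in H_K\otimes_KM'' .
\end{equation}
Here $a+a''$ is regarded as an element of $H^{(t)}\otimes_F(Z\oplus M)$.

Restriction also induces $\psi_t:Q_F(V)\to Q_K(W^{(t)})$, which maps $H\cdot Z$ onto $U^{(t)}\cdot Z^{(t)}$. Let $T^{(t)}=(H\cdot Z)\cap\ker\psi_t$. We apply two fixed maps to~\eqref{eq:kernel}.

The first is the projection to $Q_F(V)$. It gives $\mu((1\otimes p_0)\xi)$, and by Claim~\ref{cl:square}(a) these are exactly the elements of $T^{(t)}$.

The second is the component of~\eqref{eq:toK} in $W^{(t)}\otimes_KM''$. The contribution of $a''$ ranges bijectively over $U^{(t)}\otimes M''$. If $\xi=\sum h\otimes h'$ with $h,h'\in H^\circ$, the contribution of $a$ is $\pm\sum p_0(h')\otimes\varphi_t(h)_{M''}$. Since $h'$ has zero coordinates in $Y'$, we have $p_0(h')\in U^{(t)}$. So this contribution also lies in $U^{(t)}\otimes M''$.

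Together, the two maps therefore send $X^{(t)}$ onto the direct sum $T^{(t)}\oplus(U^{(t)})^m$. To see that they are jointly injective, suppose that both vanish on an element. Then $(1\otimes p_0)\xi\in R_F(H\cap Z)$. The corresponding tensor in $R_F(H^{(t)})$ lies in $H^{(t)}\otimes(Z\oplus M)$. Subtracting it from $a+a''$ gives another representation~\eqref{eq:kernel} of the same element, now with $(1\otimes p_0)\xi=0$. Thus $\xi=0$, and the second map gives $a''=0$. It now suffices to solve
\begin{equation}\label{eq:split}
\bigoplus_tT^{(t)}\ \oplus\ \Big(\bigoplus_tU^{(t)}\Big)^m .
\end{equation}

\emph{Step 3: the auxiliary rows.} Consider the fixed $F$-linear map $\chi$ on $\bigoplus_tW^{(t)}$ that sends $(x_1,\ldots,x_\nu)$ to the restrictions
\[
x_t-x_1\ \text{ on }(\cY_j\setminus B)\cup A\cup\cZ_{j+1}\quad(t\ge2),\qquad
x_2-\bar x_1\ \text{ on }\big(\cY_j\setminus(B\cup\bar B)\big)\cup\bar\Gamma .
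\]
Suppose that $\chi$ vanishes on an element of $\bigoplus_tU^{(t)}$. By~\eqref{eq:into}, all the $x_t$ come from one function $x\in H_K$. Moreover, $x-\bar x$ lies in $L_{j+1}(G_j+B+\bar B-\bar\Gamma-S)$, which is zero by the conjugate of~\eqref{eq:vanish}. So $x\in H$. Conversely, every $x\in H$ gives an element of the kernel. The kernel is thus the image of $H$ under the fixed injection $V\to\bigoplus_tW^{(t)}$.

It follows that $\chi(\bigoplus_tU^{(t)})$ has constant dimension. It is determined by the subspace $H\subseteq V$, so it is $(|F|,\lambda_j)$-bounded, and its $m$th power is solvable by Lemma~\ref{lem:window}. Hence~\eqref{eq:split} is solvable if $\bigoplus_tT^{(t)}\oplus H^m$ is.

\emph{Step 4: the remainder.} Apply Section~\ref{sec:aux} to the pair $(V,H)$ over $F$, with $\lambda=\lambda_j$. Since $Z+H=V$ and $Z^{(t)}+U^{(t)}=W^{(t)}$, Lemma~\ref{lem:shrink} and Theorem~\ref{th:aux} give
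\[
H\cdot Z\simeq0,\qquad U^{(t)}\cdot Z^{(t)}\simeq0 .
\]
By Lemmas~\ref{lem:shrink} and~\ref{lem:invariance}(a), $U^{(t)}\cdot Z^{(t)}$ has a section. Follow it by a fixed lift of the first factor to $V\otimes K$, and then by the projection of Lemma~\ref{lem:project}, with $N$ the kernel of $V\otimes K\to W^{(t)}$. The result lies in $H_K\otimes_KZ^{(t)}=H\otimes_FZ$. Applying $\mu$, we obtain an adaptive right inverse $\theta:U^{(t)}\cdot Z^{(t)}\to H\cdot Z$ of $\psi_t$.

The map $z\mapsto(z-\theta\psi_tz,\ \psi_tz)$, with inverse $(z',z'')\mapsto z'+\theta z''$, shows that $H\cdot Z\simeq T^{(t)}\oplus U^{(t)}\cdot Z^{(t)}$. Thus $\bigoplus_tT^{(t)}\simeq0$ at cost $O(\lambda_j\log^6\lambda_j)$. The implied constant does not depend on $c_0$. So if $c_0$ is large enough, Lemma~\ref{lem:simulate} solves $\bigoplus_tT^{(t)}\oplus H^m$.
\end{IEEEproof}

\section{Optimal Codes over Small Alphabets}\label{sec:alphabet}

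To apply Theorem~\ref{th:chain} we need a curve whose genus is smaller than $k$ by a polylogarithmic factor.

\begin{lemma}\label{lem:curve}
Let $q=p^a$ with $p$ prime and $a\ge8$, and suppose that $2(\log n+2)\le q<n$. There is a curve over $\F_q$ with at least $n+1$ rational points and genus $O(q^{-1/4}n\log n)$.
\end{lemma}
\begin{IEEEproof}
Let $e=\lfloor a/2\rfloor+1$ and $f(z)=z^{1+p^e}-z^{1+p^{a-e}}$. On $\F_q$ the first monomial is the $p^e$th power of the second, so every value of $f$ has trace zero over $\F_p$. Let $r$ be the least integer with $p^rq\ge2(n+1)$. Then $1\le r\le\log n+2\le q/2$. Choose distinct $\beta_1,\ldots,\beta_r\in\F_q$, and adjoin to $\F_q(x)$ roots of
\[
y_i^p-y_i=f\big(1/(x-\beta_i)\big),\qquad1\le i\le r .
\]
The right side has a single pole, of order $p^e+1$. By Artin--Schreier theory~\cite[Prop.~3.7.8]{Sti}, the $i$th extension has degree $p$, is totally ramified at $\beta_i$ with different exponent $(p-1)(p^e+2)$, and is unramified elsewhere. So the compositum has degree $p^r$. All other points of $\F_q$ split completely in it. Hence its constant field is $\F_q$, and it has at least $(q-r)p^r\ge n+1$ rational places. The Hurwitz formula gives
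\[
2g-2=-2p^r+rp^{r-1}(p-1)(p^e+2).
\]
Thus $g\le rp^{r+e}\le2r(n+1)p^{2-a/2}\le2r(n+1)q^{-1/4}$.
\end{IEEEproof}

The next lemma includes some information that will be needed only in Section~\ref{sec:field}.

\begin{lemma}\label{lem:main}
There is an absolute constant $c_1$ with the following property. Let $1\le h\le k<n$, and let $q=p^a$ with $a\ge8$ and $q\ge c_1(n/h)^4\log^{36}n$. Then $(\F_q^n,\cH_{n-k})$ has a window $N\subseteq D$ such that:
\begin{enumerate}[(a)]
\item $\dim N\ge k-h$ and $\dim D\le k+h$. Nonzero words of $N^\perp$ have weight at least $k-h$, and nonzero words of $D$ have weight at least $n-k-h$.
\item If $N'\subseteq N$, $D'\supseteq D$, and $\dim N'\le k-h$, then $E^\pm(\cP)^\nu$ is solvable for $\nu\in\{2,3\}$, where $\cP$ is the pair of the window $N'\subseteq D'$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $q\ge n$, let $N=D$ be an $[n,k]$ Reed--Solomon code and use Example~\ref{ex:mds}. Otherwise apply Section~\ref{sec:curve} to the curve of Lemma~\ref{lem:curve}. Put
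\[
\beta=14J\eta+w_0+\lambda_0=O(\eta\log^8\eta)=O(q^{-1/4}n\log^9n),
\]
and choose $c_1$ so that $2\beta\le h$. The divisors $G^+=G_0+\cY_0$ and $G^-=G_0-\cZ_0$ satisfy
\[
\deg G^+<k+\beta,\qquad\deg G^-\ge k-\beta+2g-1 .
\]
Let $D$ and $N$ be the images of $L_0(G^+)$ and $L_0(G^-)$ under evaluation at $P_0,\ldots,P_{n-1}$. They form a window, because $G^+-S$ is nonspecial and $\ell(G^--S)=0$ by~\eqref{eq:vanish}. In particular, evaluation identifies $L_0(G^-)$ with $N$.

The bound on $\deg G^+$ gives both statements about $D$ in (a). The bound on $\deg G^-$ shows that $N$ projects onto any $k-\beta$ coordinates. This gives $\dim N\ge k-\beta$ and the statement about $N^\perp$.

For (b), Claim~\ref{cl:square}(b) allows us to assume $D'=D$. Let $V=L_0(G^+)/N'$, and let $H$ be the image of $H_0=L_0(G^+-S)$ in $V$. The pair $\cP$ is the quotient of $(V,H)$ by the kernel $I$ of evaluation, which is a fixed subspace of $H$. Thus $E(\cP)=E(V,H)/(I\cdot V)$, and by Claim~\ref{cl:basic}(c) it suffices to solve $E(V,H)^\nu$.

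Since $G^-$ is nonspecial, the coordinates map $V$ onto $Y_0\oplus Z_0$. The kernel is $N/N'$, of dimension at least $h-\beta>w_0+\lambda_0$. So we can write
\[
V=Y_0\oplus Z_0\oplus M\oplus M_1,\qquad\dim M=w_0,\quad\dim M_1>\lambda_0 .
\]
Divide by $M_1$. By Claim~\ref{cl:square}(c) and Claim~\ref{cl:coordinates}, a fixed map sends the kernel $H\cdot M_1$ bijectively onto $H_0\otimes M_1\subseteq(Y_0\oplus Z_0)\otimes M_1$, which is solvable by Lemma~\ref{lem:window}. The image is $E(Y_0\oplus Z_0\oplus M,H')$, where $H'$ is the graph of a linear map $H_0\to M$. It projects onto the fixed space $Q(Y_0)$, with kernel $H'\cdot(Z_0\oplus M)$ by Claim~\ref{cl:square}(b). Theorem~\ref{th:chain} solves $\nu$ copies of this kernel.
\end{IEEEproof}

\begin{theorem}\label{th:alphabet}
There is an absolute constant $C$ such that for all $1\le\rho<n$ and every integer
\[
b\ge C\log\frac{n\log n}{n-\rho},
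\]
there is an optimal $\F_2$-linear $\rho$-node-erasure-correcting code of length $n$ over the alphabet $\F_2^b$.
\end{theorem}
\begin{IEEEproof}
Let $k=n-\rho$, and let $a_0\ge8$ be the least integer with $2^{a_0}\ge c_1(n/k)^4\log^{36}n$. For $a\ge a_0$, apply Lemma~\ref{lem:main} with $q=2^a$, $h=k$, $N'=0$, and $D'=\F_q^n$. By Claim~\ref{cl:basic}(d), both $E^+(\F_2^n,\cH_\rho)^{2a}$ and $E^+(\F_2^n,\cH_\rho)^{3a}$ are solvable. Every $b\ge5a_0+3$ has the form $2a$ or $2a+3a'$ with $a,a'\ge a_0$. So $E^+(\F_2^n,\cH_\rho)^b$ is solvable.
\end{IEEEproof}

\section{Optimal Linear Codes over Every Field}\label{sec:field}

We now return to one symbol per edge. When $\rho/n$ is small, the copies required by Lemma~\ref{lem:main} can be obtained from disjoint sets of nodes.

\begin{lemma}\label{lem:fold}
Let $(V,H)$ be a pair, and let $f_1,\ldots,f_{m-1}$ be linear maps from $H$ to itself that may depend on the erasure pattern. Put $\widehat H=\{(x,f_1x,\ldots,f_{m-1}x):x\in H\}\subseteq V^m$. If $E(V,H)^m$ and $R(H)^{m-1}$ are solvable, then so is $E(V^m,\widehat H)$.
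\end{lemma}
\begin{IEEEproof}
Write an element of $\widehat H\otimes V^m$ as $a=(a_0,\ldots,a_{m-1})$, with $a_t\in H\otimes V$. The component of $\mu(a)$ in the square of the zeroth summand of $V^m$ is $z_0=\mu(a_0)$. For $t\ge1$, its component in the tensor product of the zeroth and the $t$th summands is
\[
z_t=a_t\pm\big((f_t\otimes1)a_0\big)^{\mathsf T},
\]
where $\mathsf T$ exchanges the two factors. Since $f_t$ preserves $H$, the fixed map to $(z_0,\mu z_1,\ldots,\mu z_{m-1})$ sends $E(V^m,\widehat H)$ onto $E(V,H)^m$.

On its kernel we have $a_0\in R(H)$. After subtracting the corresponding element of $R(\widehat H)$ from $a$, we may assume $a_0=0$. Then $z_t=a_t\in R(H)$. So the fixed map to $(z_1,\ldots,z_{m-1})$ sends the kernel bijectively onto $R(H)^{m-1}$.
\end{IEEEproof}

\begin{theorem}\label{th:field}
There is an absolute constant $c_2>0$ such that an optimal linear $\rho$-node-erasure-correcting code of length $n$ over $\F_q$ exists whenever $1\le\rho<n$ and
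\begin{equation}\label{eq:condition}
\rho\Big(1+\log_q\frac{n\log n}{\rho}\Big)^2\le c_2n .
\end{equation}
In particular, for an absolute constant $c>0$ and all $n\ge4$, such a code exists if $q\ge\log n$ and $\rho\le cn$, and it exists for every prime power $q$ if $\rho\le cn/(\log\log n)^2$.
\end{theorem}
\begin{IEEEproof}
Let $a_2\ge9$ be the least odd integer with $q^{a_2}\ge c_1(n/\rho)^4\log^{36}n$. Define $m$ and $a_1$ by
\[
m=3a_2+1=2a_1 .
\]
If $c_2$ is small enough, \eqref{eq:condition} gives $64\rho m^2\le n$. Let $\Bbbk_i=\F_{q^{a_i}}$. Lemma~\ref{lem:main} with $h=\rho$ gives a window $N_1\subseteq D_1$ over $\Bbbk_1$ for $k=n-\rho$, and a window $N_2\subseteq D_2$ over $\Bbbk_2$ for $k=\rho$. The codes $U_1=N_1^\perp$ and $U_2=D_2$ have dimension between $\rho$ and $2\rho$, and minimum weight at least $n-2\rho\ge n/2$.

Scaling the coordinates by nonzero constants preserves the conclusions of Lemma~\ref{lem:main}. Scale the coordinates of each window independently and uniformly at random, and put
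\[
U=\Tr(U_1)+\Tr(U_2)\subseteq\F_q^n,
\]
where the traces to $\F_q$ are taken coordinatewise. Fix a nonzero element of $U_1\oplus U_2$ before scaling. It is nonzero in at least $n/2$ coordinates. In each of them, independently, the resulting word of $U$ vanishes with probability at most $\frac{256}{255q}\le q^{-0.99}$. So this word has weight at most $n/32$ with probability at most
\[
\binom n{\lfloor n/32\rfloor}q^{-0.99\cdot15n/32}\le2^{0.21n}q^{-0.46n}\le q^{-n/4}.
\]
There are at most $q^{2\rho m}\le q^{n/8}$ elements to consider. We may therefore fix the scaling so that $U_1\oplus U_2\to U$ is injective and $U$ has minimum weight greater than $n/32$. In particular, $2\rho\le\dim U\le2\rho m$. Expansion in dual bases shows that $U_i\subseteq U\otimes\Bbbk_i$.

Let $V=\F_q^n/U^\perp$, with quotient map $\pi$, and let $H=\pi(\cH_\rho)$. We have $U^\perp\otimes\Bbbk_1\subseteq N_1$, so $\pi$ is injective on $\cH_\rho$. Also $\dim U^\perp\le n-2\rho$. Apply Lemma~\ref{lem:main}(b) to the first window, with $N'=U^\perp\otimes\Bbbk_1$, $D'=\Bbbk_1^n$, and $\nu=2$. It shows that $E^\pm(V,H)^m$ is solvable.

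The dual of $V$ is $U$, and the annihilator of $\pi(\F_q^T)$ is $U\cap\F_q^{[n]\setminus T}$. Apply Lemma~\ref{lem:main}(b) to the second window, with $N'=0$, $D'=U\otimes\Bbbk_2$, and $\nu=3$. It shows that $E^\mp(V^*,H^\perp)^{m-1}$ is solvable. By Claims~\ref{cl:square}(d) and~\ref{cl:basic}(b), so is $R^\pm(H)^{m-1}$.

Since $m\dim U\le n/32$ is less than the minimum weight of $U$, we can greedily choose disjoint information sets $I_0,\ldots,I_{m-1}$ of $U$. Then $\pi$ maps each $\F_q^{I_t}$ onto $V$. Let $x_{I}$ denote $x$ with its coordinates outside $I$ set to zero. The map
\[
\Pi:\F_q^n\to V^m,\qquad\Pi(x)=\big(\pi x,\ \pi x_{I_1},\ \ldots,\ \pi x_{I_{m-1}}\big)
\]
is onto, and it is injective on $\cH_\rho$. As $x\mapsto x_I$ preserves every coordinate subspace, $\widehat H=\Pi(\cH_\rho)$ has the form required in Lemma~\ref{lem:fold}. Hence $E(V^m,\widehat H)$ is solvable.

Finally, $\dim\ker\Pi>n/2$ and $4\binom n\rho\le2^{n/2}$, so $\widehat H\otimes\ker\Pi$ is solvable by Lemma~\ref{lem:window}. By Claim~\ref{cl:square}(c), $E(\F_q^n,\cH_\rho)$ is solvable, which gives the code.

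For the two special cases, put $x=n/\rho$. Condition~\eqref{eq:condition} follows from $(1+\log x+\log_q\log n)^2\le c_2x$. For small enough $c$, this holds when $q\ge\log n$ and $x\ge1/c$, and it holds for every $q$ when $x\ge(\log\log n)^2/c$.
\end{IEEEproof}

Both proofs apply equally to the sign $-$, so Theorems~\ref{th:alphabet} and~\ref{th:field} also hold for graphs without self loops, with $\binom{n-\rho}2$ information symbols. This is the model of~\cite{KPS,CCS}.

\end{document}
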